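\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Saari's Homographic Conjecture]{Finiteness Theorems for Saari's Homographic Conjecture of the $n$-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saari's homographic conjecture asserts that a Newtonian motion along which $U\sqrt I$ is constant cannot change shape. We study it for any number of bodies and arbitrary positive masses, in the plane and in space. At positive energy, we prove it with at most finitely many exceptions for each central configuration, and with no exceptions if the product of the energy and the squared angular momentum is large. Without restricting the energy, we show that at most finitely many exceptions pass through any given configuration, and that there are none near the elliptic, parabolic, and hyperbolic homographic solutions of non-zero eccentricity. Whether exceptions exist at all remains open.
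\end{abstract}

\maketitle

\section{Introduction}

Saari conjectured in 1970 that a solution of the Newtonian $n$-body problem whose moment of inertia, $I$, is constant must be a relative equilibrium \cite{saari}. He later proposed a stronger statement, now called the homographic conjecture \cite{saari-book}: \emph{if the configurational measure $U\sqrt I$ is constant, where $U$ is the potential, then the solution is homographic}. Unlike the original statement, this one also concerns motions that pulsate or escape to infinity.

Most of what is known is confined to few bodies. The original conjecture was proved for three equal masses by McCord \cite{mccord}, for three arbitrary masses by Moeckel \cite{moeckel,moeckel2}, and recently for four equal masses in the plane by Mitra and Cao \cite{mitra}. Collinear motions are understood for every $n$ \cite{collinear}. Diacu, Fujiwara, P\'erez-Chavela, and Santoprete \cite{dfps} proved the homographic conjecture for collision orbits and for large sets of planar three-body solutions. In particular, they showed that a planar three-body counterexample of non-negative energy must tend to a rectilinear central configuration, and they excluded this possibility for equal masses. Fujiwara, Fukuda, Ozaki, and Taniguchi \cite{ffot} then settled the planar three-body case. General proofs were announced in the preprints \cite{tibboel}. We do not rely on them, and we treat the general case as open, as does \cite{mitra}.

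The three-body proofs differentiate the constraint until the resulting equations become incompatible. The number of derivatives needed grows with $n$, and it is not even clear that the equations leave only finitely many choices for the velocities. In this paper we obtain such finiteness statements without computing the derivatives. Our results hold for every $n\ge3$ and all positive masses, in $\mathbb R^2$ and in $\mathbb R^3$.

Let $H$ be the energy and $C$ the angular momentum. Theorem 1 proves the homographic conjecture whenever $H|C|^2$ exceeds a constant that depends only on the masses. Theorem 2, our main result, treats all solutions with $H>0$: every counterexample issues from a central configuration at infinity, and at most finitely many issue from each. Hence, if the masses have finitely many central configurations, the conjecture is true at positive energy apart from at most finitely many orbits. Theorem 3 shows that at most finitely many counterexamples, of any energy, pass through a given configuration. It applies to Saari's original conjecture as well. Theorem 4 proves the conjecture when Sundman's inequality is nearly an equality and the size of the system varies appreciably. Theorems 2 and 4 are the $n$-body counterparts of Theorems 5 and 7 in \cite{dfps}. We do not prove the conjecture in full, since we cannot show that the finite sets in Theorems 2 and 3 are empty.

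All four theorems follow from one statement about complex solutions, Proposition \ref{key}. If the interaction is weak compared with the velocities, we can follow a solution in complex time until $I$ vanishes. The positivity of the masses prevents the shape from changing much on the way. This forces equality in Sundman's inequality, provided that the dimension is at most three. Certain algebraic sets of initial velocities are therefore bounded, hence finite.

Several ingredients are borrowed. The separation of size from shape, and the role of the constant $B-|C|^2$, are as in \cite{saari-book,dfps}. The reduction to Gram matrices is that of Albouy and Chenciner \cite{AC}. Proving finiteness by excluding the ends of complex algebraic curves is the strategy of \cite{moeckel,HM,AK}. The closest precursor of Theorem 3 is a step in \cite{mitra}, where finiteness of the admissible velocities is proved for four equal masses in the plane with constant $I$. Lemma \ref{infinity} is a simple special case of the theory of hyperbolic motions \cite{chazy,dmmy}.

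Section \ref{notations} fixes the notation, and Section \ref{evolution} derives the equations for size and shape. Section \ref{free} deals with motions without interaction, and Section \ref{weak} proves Proposition \ref{key}. Sections \ref{one} and \ref{two} contain Theorems 1 and 2, and Section \ref{final} contains Theorems 3 and 4.

\section{Notations and definitions}
\label{notations}

Fix masses $m_1,\dots,m_n>0$ and a dimension $d\in\{2,3\}$. The positions $q_k\in\mathbb R^d$ satisfy $\sum m_kq_k=0$, and
\[
r_{jk}=|q_j-q_k|,\qquad
U=\sum_{j<k}\frac{m_jm_k}{r_{jk}},\qquad
I=\sum m_k|q_k|^2.
\]
In normalised Jacobi coordinates, a configuration is a $d\times(n-1)$ matrix $x$ with columns $x_i$, and $I=\langle x,x\rangle$, where $\langle x,y\rangle=\tr(x^Ty)$. There are constant vectors $c_{jk}\in\mathbb R^{n-1}$ with $q_j-q_k=xc_{jk}$. They are the edges of a non-degenerate simplex, so a symmetric matrix $E$ is determined by the numbers $c_{jk}^TEc_{jk}$. Newton's equations read
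\begin{equation}
\label{newton}
\ddot x=-xA(x),\qquad
A(x)=\sum_{j<k}\frac{m_jm_k}{r_{jk}^3}\,c_{jk}c_{jk}^T.
\end{equation}
The matrix $A$ is symmetric, and $\langle x,xA\rangle=U$. The {\it energy} $H=\frac12\langle\dot x,\dot x\rangle-U$ and the {\it angular momentum} $C=\sum x_i\wedge\dot x_i$ are conserved.

The {\it configurational measure} is $\mu=U\sqrt I$. A solution is {\it homographic} if the ratios of its mutual distances are constant.

\begin{conjecture}[Saari's homographic]
Every solution of (\ref{newton}) with constant configurational measure is homographic.
\end{conjecture}

We call a real solution {\it exceptional} if $\mu$ is constant along it but it is not homographic. Two solutions are {\it equivalent} if they differ by an orthogonal transformation, a shift of time, and a scaling $x(t)\mapsto\lambda^2x(\lambda^{-3}t)$, $\lambda>0$. Equivalent solutions have the same $\mu$ and the same $H|C|^2$.

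By a {\it normalised configuration} we mean a real collision-free configuration $a$ with $I(a)=1$. It is {\it central} if $aA(a)=U(a)a$. For each $\mu_0$, the normalised configurations with $U\le\mu_0$ form a compact set.

\section{Evolution of size and shape}
\label{evolution}

Put $R=\sqrt I$ and $s=x/R$. Let a prime denote the derivative with respect to the time $\tau$ given by $d\tau=dt/R^2$, and define
\[
y=s',\qquad \kappa=R'/R,\qquad B=\langle y,y\rangle.
\]
Then $\langle s,s\rangle=1$, $\langle s,y\rangle=0$, $\mu=U(s)$, and $C=\sum s_i\wedge y_i$. We have $\dot x=(\kappa s+y)/R$ and $\ddot x=((\kappa'-\kappa^2)s+y')/R^3$, so (\ref{newton}) becomes
\begin{equation}
\label{shape}
\begin{split}
&s'=y,\qquad y'=R\,sV-Bs,\qquad V=\mu\,\mathrm{Id}-A(s),\\
&R'=\kappa R,\qquad \kappa'=\kappa^2+B-\mu R.
\end{split}
\end{equation}
It follows that $B'=2R\mu'$.

From now on we assume that $\mu$ is constant. Then $B$ and
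\[
\Delta=B-|C|^2
\]
are constant too, and $h=1/R$ satisfies Binet's equation of the Kepler problem,
\begin{equation}
\label{binet}
h''=\mu-Bh,\qquad 2H=h'^2+Bh^2-2\mu h.
\end{equation}
For a real solution with $B>0$, we thus have
\begin{equation}
\label{conic}
h=\frac{\mu}{B}\left(1+e\cos\sqrt B(\tau-\tau_p)\right),\qquad
e^2=1+\frac{2HB}{\mu^2}.
\end{equation}
We call $e\ge0$ the {\it eccentricity} and $\tau_p$ the {\it pericentre}. Notice that $e=0$ exactly when $I$ is constant. Since $s$ stays in a compact collision-free set and $y$ is bounded, the solution exists as long as $h>0$.

The next lemma is Sundman's inequality with its case of equality.

\begin{lemma}
\label{sundman}
A real solution of constant configurational measure has $\Delta\ge0$. If $\Delta=0$, then $s$ is at rest or rotates uniformly about a fixed axis. In particular, exceptional solutions have $\Delta>0$.
\end{lemma}
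\begin{proof}
We may work in $\mathbb R^3$. If $C=0$, then $\Delta=\langle y,y\rangle$ and the claim is clear. Otherwise, let $J$ be the vector product with the constant vector $C/|C|$. Then $|C|=\langle Js,y\rangle\le\sqrt B$, and equality implies that $s'=\sqrt B\,Js$.
\end{proof}

To eliminate rotations, we use the triple of matrices
\[
X=(P,Q,S),\qquad P=s^Ts,\quad Q=s^Ty,\quad S=y^Ty.
\]
The squared mutual distances of $s$ are the numbers $c_{jk}^TPc_{jk}$, and
\begin{equation}
\label{delta}
\tr P=1,\quad \tr Q=0,\quad \tr S=B,\quad
\Delta=\tr S-\tr(PS)+\tr(Q^2).
\end{equation}
The hypothesis on the dimension gives
\begin{equation}
\label{rank}
\operatorname{rank}\begin{pmatrix}P&Q\\Q^T&S\end{pmatrix}\le3.
\end{equation}
By (\ref{shape}),
\begin{equation}
\label{gram}
X'=L_BX+R\,F(X),
\end{equation}
where
\[
\begin{split}
L_BX&=\left(Q+Q^T,\ S-BP,\ -B(Q+Q^T)\right),\\
F(X)&=\left(0,\ PV,\ VQ+Q^TV\right).
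\end{split}
\]

We will also need {\it complex solutions} of (\ref{shape}). For these, $s$, $y$, $\kappa$, $R\ne0$, and $\tau$ are complex, the form $\langle\,,\rangle$ is extended bilinearly, and $\Delta$ is defined by (\ref{delta}). We consider them only while $P$ is close to $P_a=a^Ta$ for some normalised configuration $a$, and we take for the mutual distances the square roots close to $r_{jk}(a)$. Then $U$, $V$, and $F$ are holomorphic functions of $X$. If $\mu$ is constant, $B$ and $\Delta$ are again constant, and (\ref{binet}), (\ref{rank}), and (\ref{gram}) remain valid. Such a solution can be continued along any path on which $h\ne0$ and $P$ stays close to $P_a$, because $(s,y)$ then satisfies a linear system with locally bounded coefficients. By analyticity, $\mu$ stays constant.

For every complex $\lambda\ne0$, the {\it rescaling}
\begin{equation}
\label{scaling}
(s,y,\kappa,R)(\tau)\longmapsto(s,\lambda y,\lambda\kappa,\lambda^2R)(\lambda\tau)
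\end{equation}
maps solutions to solutions. It multiplies $Q$ by $\lambda$, and $S$, $B$, and $\Delta$ by $\lambda^2$.

Finally, put
\[
\gamma(\tau)=\cos(\sqrt B\tau),\qquad
\sigma(\tau)=\frac{\sin(\sqrt B\tau)}{\sqrt B}.
\]
These are entire functions of $B$ and $\tau$. The solution of (\ref{binet}) with $R(0)=R_0$ and $\kappa(0)=\kappa_0$ is given by
\begin{equation}
\label{size}
\frac{R_0}{R(\tau)}=\gamma(\tau)-\kappa_0\sigma(\tau)+\mu R_0\int_0^\tau\sigma(u)\,du.
\end{equation}

\section{Free motions}
\label{free}

In this section we study the equation $X'=L_BX$, which describes bodies that do not interact. We begin with the lemma through which the positivity of the masses enters.

\begin{lemma}
\label{positive}
Let $f_1,\dots,f_p$, and $g$ be complex polynomials of degree at most two that take the value $1$ at $u=0$. Let $w_1,\dots,w_p>0$ and $w\in\mathbb C$. If
\[
\sum w_if_i(u)^{-1/2}=w\,g(u)^{-1/2}
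\]
near $u=0$, where all the roots equal $1$ at $u=0$, then $f_i=g$ for every $i$.
\end{lemma}
\begin{proof}
Write such a polynomial as $f=(1-\alpha u)(1-\beta u)$. If $\alpha\ne\beta$, the class of $f$ in $\mathbb C(u)^*$ modulo squares is non-trivial and determines $f$. Square roots of elements of distinct classes are linearly independent over $\mathbb C(u)$. If $\alpha=\beta$, then $f^{-1/2}=1/(1-\alpha u)$, and these rational functions are linearly independent over $\mathbb C$. So the functions $f^{-1/2}$, for distinct $f$, are linearly independent over $\mathbb C$. If some $f_i$ differed from $g$, the total coefficient of $f_i^{-1/2}$ would have to vanish. But this coefficient is a sum of positive numbers.
\end{proof}

\begin{lemma}
\label{freelemma}
Let $a$ be a normalised configuration, and let $X(\tau)$ be a complex solution of $X'=L_BX$ with $P(0)=P_a$ and $S(0)$ symmetric. If $U$ is constant along it for small $\tau\ge0$, then $X$ is constant and
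\begin{equation}
\label{equilibrium}
Q+Q^T=0,\qquad S=BP.
\end{equation}
\end{lemma}
\begin{proof}
Let $X(0)=(P_a,Q_0,S_0)$. Solving the linear equation, we get
\[
P=\gamma^2P_a+\gamma\sigma(Q_0+Q_0^T)+\sigma^2S_0
=\frac{P_a+u(Q_0+Q_0^T)+u^2S_0}{1+Bu^2},
\]
where $u=\sigma/\gamma$. Hence $r_{jk}^2=r_{jk}(a)^2f_{jk}(u)/(1+Bu^2)$, with polynomials $f_{jk}$ as in Lemma \ref{positive}. The constancy of $U$ means that
\[
\sum\frac{m_jm_k}{r_{jk}(a)}\,f_{jk}(u)^{-1/2}=U(a)(1+Bu^2)^{-1/2}.
\]
So $f_{jk}=1+Bu^2$ for all $j<k$. This is (\ref{equilibrium}) at $\tau=0$, and (\ref{equilibrium}) says that $L_BX=0$.
\end{proof}

The next lemma is the one that needs $d\le3$.

\begin{lemma}
\label{ranklemma}
Let $X$ be a complex triple that satisfies (\ref{rank}) and (\ref{equilibrium}), with $P$ symmetric and $\tr P=1$. If $B=0$, then $Q=S=0$. If $B\ne0$, then $\Delta=0$.
\end{lemma}
\begin{proof}
If $B=0$, then $S=0$, so the matrix in (\ref{rank}) has rank at least $2\operatorname{rank}Q$. Thus $Q$ is antisymmetric of rank at most one, and $Q=0$.

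If $B\ne0$, choose $k$ with $k^2=-B$, and put $T=BP+kQ$. The change of basis from $(s,y)$ to $(y+ks,y-ks)$ shows that the matrix in (\ref{rank}) is congruent to
\[
\begin{pmatrix}0&2T\\2T^T&0\end{pmatrix}.
\]
So $T$ has rank at most one, and $\tr(T^2)=(\tr T)^2=B^2$. On the other hand, $\tr(T^2)=B^2\tr(P^2)-B\tr(Q^2)$. Therefore $B=\tr(PS)-\tr(Q^2)$, that is, $\Delta=0$.
\end{proof}

\section{Weakly interacting solutions}
\label{weak}

In (\ref{gram}), $R$ plays the role of a coupling constant. We now show that when the coupling is small, $\Delta$ is not merely small but vanishes exactly.

\begin{proposition}
\label{key}
Let $a$ be a normalised configuration. Consider a sequence of complex solutions of constant configurational measure, with initial values $(X_\nu,\kappa_\nu,R_\nu)$. Assume that
\begin{itemize}
\item[(i)] $X_\nu\to X_*=(P_a,Q_*,S_*)$, where $(Q_*,S_*)\ne(0,0)$;
\item[(ii)] $R_\nu$ is bounded, and $R_\nu/(1+|\kappa_\nu|)\to0$.
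\end{itemize}
Then $\Delta=0$ for all large $\nu$.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence contains a solution with $\Delta=0$. We may therefore pass to subsequences freely. We may also apply rescalings (\ref{scaling}) whose factors converge to a non-zero limit, and we keep the name $X_*$ for the new limit. We usually omit the index $\nu$ from the solutions. Notice that $\mu\to U(a)$ and $B\to B_*=\tr S_*$.

\smallskip
{\it Step 1: the limit is an equilibrium.} After a rescaling with $|\lambda|=1$, we may assume that $\kappa_\nu$ is real and $\kappa_\nu\le0$. Since $B$ and $\mu R_\nu$ are bounded, (\ref{size}) yields a $\tau_0>0$, independent of $\nu$, such that
\[
|R(\tau)|\le\frac{2|R_\nu|}{1+|\kappa_\nu|\tau}\qquad\text{for }0\le\tau\le\tau_0.
\]
By (ii), we may assume that $R_\nu\to0$ or that $|\kappa_\nu|\to\infty$. In both cases,
\[
\int_0^{\tau_0}|R|\,d\tau\to0\qquad\text{and}\qquad R(\tau_0)\to0.
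\]
If $\tau_0$ is small enough, Gronwall's inequality applied to (\ref{gram}) shows that $X(\tau)$ exists on $[0,\tau_0]$ and converges uniformly to the solution of $X'=L_{B_*}X$ that starts at $X_*$. Along this limit, $U$ is constant. By Lemma \ref{freelemma}, the limit is the constant $X_*$, and $X_*$ satisfies (\ref{equilibrium}). Condition (\ref{rank}) is closed, so (i) and Lemma \ref{ranklemma} give $B_*\ne0$.

We now move the origin of time to $\tau_0$. The new initial values satisfy $X_\nu\to X_*$ and $R_\nu\to0$.

\smallskip
{\it Step 2: a path to $I=0$.} Since $B_*\ne0$, we can rescale so that $B=-1$ for every $\nu$. Using $\lambda=-1$ if necessary, we can also arrange that $\operatorname{Re}\kappa_\nu\le0$. Now $\gamma=\cosh\tau$ and $\sigma=\sinh\tau$. Taking real parts in (\ref{size}), we obtain for large $\nu$
\begin{equation}
\label{decay}
|R(\tau)|\le\frac{2|R_\nu|}{\cosh\tau}\qquad\text{for all }\tau\ge0.
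\end{equation}

As linear coordinates for $X$ we use
\[
P-S,\qquad Q-Q^T,\qquad E_\pm=P+S\pm(Q+Q^T).
\]
At $X_*$, we have $P-S=2P_a$ and $E_\pm=0$. Fix $\eta>0$ so small that $F$ is holomorphic near the closed ball $|X-X_*|\le\eta$. As long as $X$ stays in this ball, (\ref{gram}) takes the form
\begin{equation}
\label{saddle}
\begin{split}
&(P-S)'=O(|R|),\qquad (Q-Q^T)'=O(|R|),\\
&E_+'=2E_++O(|R|),\qquad E_-'=-2E_-+O(|R|),
\end{split}
\end{equation}
with constants independent of $\nu$. Let $T_\nu\le\infty$ be the first time at which $|X-X_*|=\eta$. By (\ref{decay}) and (\ref{saddle}), the coordinates $P-S$, $Q-Q^T$, and $E_-$ tend to their values at $X_*$ as $\nu\to\infty$, uniformly on $[0,T_\nu)$. So the solution can leave the ball only through the growth of $E_+$.

\smallskip
{\it Step 3: the solution does not leave the ball.} Suppose that $T_\nu<\infty$ along a subsequence. Since $X_*$ is an equilibrium of the limit equation, $T_\nu\to\infty$. We may assume that $E_+(T_\nu)$ converges to a symmetric matrix $E$, and $E\ne0$ by Step 2. For each fixed $\tau\le0$, (\ref{saddle}) gives $E_+(T_\nu+\tau)\to uE$, where $u=\exp(2\tau)$. As $P=\frac12(P-S)+\frac14(E_++E_-)$, we get
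\[
P(T_\nu+\tau)\to P_a+\tfrac14uE.
\]
Passing to the limit in the identity $U(s)=\mu$, we find that
\[
\sum\frac{m_jm_k}{r_{jk}(a)}\,(1+\alpha_{jk}u)^{-1/2}=U(a),\qquad
\alpha_{jk}=\frac{c_{jk}^TEc_{jk}}{4r_{jk}(a)^2},
\]
for $0<u\le1$. Lemma \ref{positive}, with $g=1$, shows that all the $\alpha_{jk}$ vanish. Hence $E=0$, a contradiction.

\smallskip
{\it Step 4: conclusion.} Fix a large $\nu$, so that $T_\nu=\infty$, and let $\tau\to\infty$. By (\ref{decay}) and (\ref{saddle}), the matrices $P-S$ and $Q-Q^T$ converge, and $E_-\to0$. Since $E_+$ is bounded,
\[
|E_+(\tau)|\le\mathrm{const}\int_\tau^\infty\exp(2\tau-2u)\,|R(u)|\,du\to0.
\]
So $X(\tau)$ tends to a triple that satisfies (\ref{rank}) and (\ref{equilibrium}) with $B=-1$. By Lemma \ref{ranklemma}, $\Delta$ vanishes at this triple. But $\Delta$ is constant along the solution, so $\Delta=0$.
\end{proof}

\section{Saari's homographic conjecture for positive energy, I}
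\label{one}

We first describe how an exceptional solution of positive energy arrives from infinity.

\begin{lemma}
\label{limit}
For an exceptional solution with $H>0$, the time $\tau$ has a finite limit as $t\to-\infty$. Moreover, $(s,y)$ tends to a limit $(a,b)$, where $a$ is a normalised central configuration and $U(a)=\mu$.
\end{lemma}
\begin{proof}
By Lemma \ref{sundman}, $B>0$, so (\ref{conic}) holds with $e>1$. The solution occupies the interval between two consecutive simple zeros of $h$, at which $t=\int h^{-2}d\tau$ diverges. Place the left zero at $\tau=0$. Since $y$ is bounded, $s=a+O(\tau)$ for a normalised configuration $a$ with $U(a)=\mu$. By (\ref{shape}),
\[
y'=\frac{aV(a)}{h'(0)\,\tau}+O(1).
\]
The boundedness of $y$ forces $aV(a)=0$, so $a$ is central. Then $y'$ is bounded, and $y$ has a limit.
\end{proof}

We say that the solution {\it issues from} $a$.

\begin{theorem}
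\label{large}
For any $n$ positive masses there is a constant $K$ such that, in the plane and in space, every solution of constant configurational measure with $H|C|^2>K$ is homographic.
\end{theorem}
\begin{proof}
Suppose that there is a sequence of exceptional solutions with $H|C|^2\to\infty$. By Lemma \ref{limit}, their measures $\mu$ are critical values of $U$ on the sphere $I=1$. A smooth semialgebraic function has finitely many critical values \cite[Chapter 9]{BCR}, so we may assume that $\mu$ is fixed. Since $B\ge|C|^2$, formula (\ref{conic}) gives $e\to\infty$.

Rescale each solution so that $B=1$, and take the pericentre as the initial instant. There
\[
R=\frac1{\mu(1+e)}\to0,
\]
while $(s,y)$ lies in a compact set and $\tr S=1$. Proposition \ref{key} applies to a subsequence and gives $\Delta=0$. This contradicts Lemma \ref{sundman}.
\end{proof}

\section{Saari's homographic conjecture for positive energy, II}
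\label{two}

This section is devoted to our main result.

\begin{theorem}
\label{main}
Consider the planar or spatial $n$-body problem with arbitrary positive masses. Every exceptional solution of positive energy issues from a central configuration. Up to equivalence, at most finitely many such solutions issue from each central configuration.
\end{theorem}

The central configuration is not assumed to be non-degenerate or isolated. We need two lemmas. The first parametrises the candidates by an algebraic set. We normalise the energy to $H=\frac12$ and place $\tau=0$ as in Lemma \ref{limit}, so that, by (\ref{binet}),
\begin{equation}
\label{hinf}
h(\tau)=\sigma(\tau)+\mu\int_0^\tau\sigma(u)\,du.
\end{equation}

\begin{lemma}
\label{infinity}
Let $a$ be a normalised central configuration, and put $\mu=U(a)$. There is an algebraic set $Z$ of complex $d\times(n-1)$ matrices with the following properties.
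\begin{itemize}
\item[(a)] Each $b\in Z$ determines a germ $s(\tau)$, holomorphic at $\tau=0$, with $s(0)=a$ and $s'(0)=b$. Together with (\ref{hinf}), where $B=\langle b,b\rangle$, this germ is a complex solution of constant configurational measure for small $\tau\ne0$.
\item[(b)] Every exceptional solution with $H=\frac12$ that issues from $a$ is obtained in this way from a real $b\in Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $G(s)=\mu s-sA(s)$. This function is holomorphic near $a$, and $G(a)=0$. For any complex $b$, put $B=\langle b,b\rangle$, define $h$ by (\ref{hinf}), and consider the problem
\begin{equation}
\label{singular}
h\,(s''+Bs)=G(s),\qquad s(0)=a,\quad s'(0)=b.
\end{equation}
With $s=a+\tau v(\tau)$, it becomes
\[
v(\tau)=b+\frac1\tau\int_0^\tau(\tau-u)
\left[\frac{G(a+uv(u))}{h(u)}-B\big(a+uv(u)\big)\right]du.
\]
As $h(u)=u+O(u^2)$ and $G(a)=0$, the bracket is bounded and Lipschitz in $v$, uniformly for small $u$ and $|v-b|\le1$. So the right hand side is a contraction, both for holomorphic functions on a small disc and for continuous functions on a small interval $[0,\tau_1]$. Thus (\ref{singular}) has a unique holomorphic solution, and any solution that is $C^1$ on $[0,\tau_1]$ agrees with it near $0$.

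Write $s=\sum s_{(k)}\tau^k$. The Taylor coefficients of $h$ are polynomials in $B$. For $k\ge1$, the coefficient of $\tau^k$ in (\ref{singular}) expresses $k(k+1)s_{(k+1)}$ as a polynomial in $B$ and $s_{(1)},\dots,s_{(k)}$. So all the $s_{(k)}$ are polynomials in $b$, and so are the Taylor coefficients of $\langle s,s\rangle$ and $U(s)$. Hence
\[
Z=\{b:\ \langle s,s\rangle\equiv1\ \text{ and }\ U(s)\equiv\mu\}
\]
is algebraic. For $b\in Z$, we have $\langle s,G(s)\rangle=0$, and therefore $\langle s',s'\rangle=-\langle s,s''\rangle=B$. It follows that $s$, $R=1/h$, and $\kappa=-h'/h$ satisfy (\ref{shape}), which proves (a). Statement (b) follows from Lemma \ref{limit} and uniqueness.
\end{proof}

\begin{lemma}
\label{finite}
Let $Y\subset\mathbb C^p$ be the image of an algebraic set under a polynomial map, and let $f$ be a polynomial. If $f$ tends to $0$ along every sequence in $Y$ that tends to infinity, then $f\ne0$ at only finitely many points of $Y$.
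\end{lemma}
\begin{proof}
By Chevalley's theorem, $Y\cap\{f\ne0\}$ is constructible. If it is infinite, it contains all but finitely many points of a closed irreducible curve in $\mathbb C^p$. Then $f$ defines a holomorphic function on the compact normalisation of this curve, and this function vanishes at the points at infinity. So $f$ vanishes on the curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first statement is Lemma \ref{limit}. Fix a normalised central configuration $a$, and let $Y$ be the image of $Z$ under the map
\[
b\longmapsto(Q,S)=(a^Tb,\,b^Tb).
\]
By (\ref{delta}), with $P=P_a$, the constant $\Delta$ is a polynomial on $Y$. If two real matrices $b$ have the same image, the pairs $(a,b)$ have the same Gram matrix, so they differ by an orthogonal transformation. The corresponding solutions are then equivalent. In view of Lemmas \ref{sundman}, \ref{infinity}, and \ref{finite}, it suffices to show that $\Delta=0$ at all points of $Y$ where
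\[
N=|Q|+|S|^{1/2}
\]
is large. Here $|\cdot|$ is a Hermitian norm.

Suppose instead that $\Delta\ne0$ along a sequence with $N\to\infty$. Rescale the corresponding solutions with $\lambda=1/N$. Along a subsequence, $X(0)$ converges to a triple $X_*=(P_a,Q_*,S_*)$ with $(Q_*,S_*)\ne(0,0)$. The new values of $B$ are bounded, and the new function $h$ has $h(0)=0$ and $h'(0)=N$, so
\[
h(\tau)=N\sigma(\tau)+\mu\int_0^\tau\sigma(u)\,du.
\]
Hence there is a $\tau_0>0$ such that, for large $N$,
\begin{equation}
\label{pole}
|R(\tau)|\le\frac2{N\tau}\qquad\text{for }0<\tau\le\tau_0.
\end{equation}

The bound (\ref{pole}) is not integrable, but the pole is compensated. Indeed, $aV(a)=0$ and $V$ is symmetric, so $P_aV=0$ and $Va^Tb=0$ at $\tau=0$. Thus $F(X(0))=0$.

Fix a small closed ball around $X_*$. Let $M$ bound both $|L_BX|$ and the Lipschitz constant of $F$ on this ball, for all terms of the sequence. Consider an interval $[0,\tau_1]\subset[0,\tau_0]$ on which $X$ stays in the ball, and put
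\[
\varphi=\sup_{0<\tau\le\tau_1}\frac{|X(\tau)-X(0)|}{\tau}.
\]
This number is finite because $X$ is holomorphic at $0$. By (\ref{gram}) and (\ref{pole}), $|X'|\le M+2M\varphi/N$, so $\varphi\le M+2M\varphi/N$. For $N\ge4M$, we conclude that
\[
\varphi\le2M\qquad\text{and}\qquad|R\,F(X)|\le\frac{4M^2}N.
\]
If we decrease $\tau_0$, independently of $N$, the first inequality shows that $X$ cannot leave the ball before time $\tau_0$. The second shows that $X$ converges uniformly on $[0,\tau_0]$ to the solution of $X'=L_{B_*}X$ that starts at $X_*$, where $B_*=\tr S_*$. Along this limit $U$ is constant, so by Lemma \ref{freelemma} the limit is the constant $X_*$.

At the instant $\tau_0$ we therefore have $X\to X_*$ and $R\to0$. Proposition \ref{key} gives $\Delta=0$ for large $N$, a contradiction.
\end{proof}

\begin{corollary}
\label{total}
Suppose that the masses have finitely many central configurations in $\mathbb R^d$, up to similarity. Then, up to equivalence, all but at most finitely many solutions in $\mathbb R^d$ with positive energy and constant configurational measure are homographic. In particular, Saari's homographic conjecture holds at positive energy outside a finite set of values of $H|C|^2$.
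\end{corollary}

The hypothesis holds for any four positive masses, in the plane and in space, by the theorem of Hampton and Moeckel \cite{HM} and the fact that the regular tetrahedron is the only non-planar central configuration of four bodies. In the plane, it holds for five masses outside a set of codimension two \cite{AK}. Recent preprints establish it in the plane for any five positive masses \cite{chen,liu,tomar5}, for any six \cite{tomar6}, and for generic masses and every $n$ \cite{generic}.

\section{General results}
\label{final}

We end with two theorems that make no assumption on the energy. The first also covers solutions with constant moment of inertia, for which $U$, and hence $\mu$, is constant by the Lagrange--Jacobi identity.

\begin{theorem}
\label{fibre}
Consider the planar or spatial $n$-body problem with arbitrary positive masses, and fix a collision-free initial configuration. Up to the orthogonal transformations that fix it, at most finitely many initial velocities lead to an exceptional solution.
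\end{theorem}
\begin{proof}
By scaling, we may assume that the configuration is a normalised configuration $a$. Then $R=1$, and the initial velocity is $\kappa a+y$, with $\langle a,y\rangle=0$. By (\ref{shape}), all derivatives of $\mu$ at $\tau=0$ are polynomials in $(y,\kappa)$. So the complex pairs $(y,\kappa)$ that give constant configurational measure form an algebraic set. Let $Y$ be its image under
\[
(y,\kappa)\longmapsto(Q,S,\kappa)=(a^Ty,\,y^Ty,\,\kappa).
\]
Two real pairs with the same image differ by an orthogonal transformation that fixes $a$. By Lemmas \ref{sundman} and \ref{finite}, it suffices to show that $\Delta\to0$ at infinity in $Y$.

Otherwise, there is a sequence in $Y$ along which $|\Delta|$ is bounded away from zero and $N+|\kappa|\to\infty$, where $N=|Q|+|S|^{1/2}$. Since $\Delta=O(N^2)$ by (\ref{delta}), $N$ is bounded away from zero as well. Rescale with $\lambda=1/N$. Along a subsequence, condition (i) of Proposition \ref{key} holds. The new initial values of $R$ and $\kappa$ are $N^{-2}$ and $\kappa/N$. The first is bounded, and
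\[
\frac{N^{-2}}{1+|\kappa|/N}=\frac1{N(N+|\kappa|)}\to0.
\]
So condition (ii) holds too. Thus $\Delta=0$ far along the subsequence, a contradiction.
\end{proof}

The last theorem concerns the ratio $\Delta/B\in[0,1]$, which measures how far a solution is from equality in Sundman's inequality.

\begin{theorem}
\label{gap}
For any $n$ positive masses and any $\mu_0>0$ and $e_0>0$, there is a $\delta>0$ with the following property. Every planar or spatial solution of constant configurational measure with
\[
\mu\le\mu_0,\qquad e\ge e_0,\qquad B-|C|^2<\delta B
\]
is homographic.
\end{theorem}
\begin{proof}
Otherwise, there is a sequence of exceptional solutions with $\mu\le\mu_0$, $e\ge e_0$, and $\Delta/B\to0$. Rescale them so that $B=1$, and place the pericentre at $\tau=0$. Along a subsequence, the initial values $X(0)$ converge to a triple $X_*=(P_a,Q_*,S_*)$, where $a$ is a normalised configuration and $\tr S_*=1$. We may also assume that $e\to e_*\in[e_0,\infty]$.

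If $e_*=\infty$, then $R(0)\to0$ by (\ref{conic}), and Proposition \ref{key} contradicts Lemma \ref{sundman}.

If $e_*<\infty$, the solutions converge to a real solution of constant configurational measure with $\Delta=0$. By Lemma \ref{sundman}, its normalised configuration rotates uniformly, so $X\equiv X_*$ along it. This limit solution extends analytically along the whole imaginary axis $\tau=i\theta$, where
\[
R(i\theta)=\frac1{U(a)(1+e_*\cosh\theta)}.
\]
As $e_*>0$, this tends to $0$ when $\theta\to\infty$. By continuous dependence on initial conditions, our solutions converge to the limit solution on every compact segment of the imaginary axis. We can therefore choose instants $i\theta_\nu$, with $\theta_\nu\to\infty$ slowly enough, at which $X\to X_*$ and $R\to0$. Proposition \ref{key} again gives $\Delta=0$ for large $\nu$, which contradicts Lemma \ref{sundman}.
\end{proof}

The planar homographic solutions in which the bodies move on non-circular ellipses, parabolas, or hyperbolas have $B>0$, $e>0$, and $\Delta=0$. By Theorem \ref{gap}, each of them has a neighbourhood in the phase space of the spatial problem that no exceptional solution enters. The argument does not reach the relative equilibria, for which $R$ stays constant in complex time too.

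\begin{thebibliography}{99}

\bibitem{AC} A. Albouy and A. Chenciner, Le probl\`eme des $n$ corps et les distances mutuelles, Invent. Math. 131 (1998), 151--184.

\bibitem{AK} A. Albouy and V. Kaloshin, Finiteness of central configurations of five bodies in the plane, Ann. of Math. 176 (2012), 535--588.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, {\it Real Algebraic Geometry}, Springer, 1998.

\bibitem{chazy} J. Chazy, Sur l'allure du mouvement dans le probl\`eme des trois corps quand le temps cro\^it ind\'efiniment, Ann. Sci. \'Ecole Norm. Sup. 39 (1922), 29--130.

\bibitem{chen} Z. Chen and Z. Tong, Finiteness of planar central configurations of five bodies for all positive masses: On Smale's sixth problem, arXiv:2610.16107.

\bibitem{dfps} F. Diacu, T. Fujiwara, E. P\'erez-Chavela, and M. Santoprete, Saari's homographic conjecture of the three-body problem, Trans. Amer. Math. Soc. 360 (2008), 6447--6473; arXiv:0909.4991.

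\bibitem{collinear} F. Diacu, E. P\'erez-Chavela, and M. Santoprete, Saari's conjecture for the collinear $n$-body problem, Trans. Amer. Math. Soc. 357 (2005), 4215--4223.

\bibitem{dmmy} N. Duignan, R. Moeckel, R. Montgomery, and G. Yu, Chazy-type asymptotics and hyperbolic scattering for the $n$-body problem, arXiv:1910.05871.

\bibitem{ffot} T. Fujiwara, H. Fukuda, H. Ozaki, and T. Taniguchi, Saari's homographic conjecture for general masses in planar three-body problem under Newton potential and a strong force potential, arXiv:1503.00407.

\bibitem{generic} Generic finiteness of planar central configurations in the Newtonian $N$-body problem, preprint, arXiv:2612.21783.

\bibitem{HM} M. Hampton and R. Moeckel, Finiteness of relative equilibria of the four-body problem, Invent. Math. 163 (2006), 289--312.

\bibitem{liu} K. Liu and Y. Liu, Finiteness of planar central configurations of five bodies with positive masses, arXiv:2610.28168.

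\bibitem{mccord} C. McCord, Saari's conjecture for the planar three-body problem with equal masses, Celestial Mech. Dynam. Astronom. 89 (2004), 99--118.

\bibitem{mitra} A. Mitra and P. M. Cao, Saari's conjecture for four equal masses in the plane, arXiv:2612.01111.

\bibitem{moeckel} R. Moeckel, A computer-assisted proof of Saari's conjecture for the planar three-body problem, Trans. Amer. Math. Soc. 357 (2005), 3105--3117.

\bibitem{moeckel2} R. Moeckel, A proof of Saari's conjecture for the three-body problem in $\mathbb R^d$, Discrete Contin. Dyn. Syst. Ser. S 1 (2008), 631--646.

\bibitem{saari} D. G. Saari, On bounded solutions of the $n$-body problem, in {\it Periodic Orbits, Stability and Resonances}, D. Reidel, 1970, 76--81.

\bibitem{saari-book} D. G. Saari, {\it Collisions, Rings, and Other Newtonian $N$-Body Problems}, CBMS Regional Conference Series in Mathematics 104, Amer. Math. Soc., 2005.

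\bibitem{tibboel} P. Tibboel, A proof of Saari's conjecture, arXiv:2212.09718; A proof of Saari's homographic conjecture, arXiv:2212.10148.

\bibitem{tomar5} T. S. Tomar, Smale's sixth problem for five bodies in the plane, with a proof formalized in Lean, arXiv:2610.13100.

\bibitem{tomar6} T. S. Tomar, Finiteness of central configurations of six bodies in the plane for all positive masses, arXiv:2612.44272.

\end{thebibliography}

\end{document}
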